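\documentclass[11pt]{article}
\usepackage[body={16cm,230mm}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\ii}{\mathrm i}

\title{\bf Toda-type relations for off-diagonal correlations\\ of the 2D Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a two-dimensional Toda-type relation for the $\lambda$-extended pair
correlations $C(M,N;\lambda)$ of the anisotropic square lattice Ising model.
It holds at every site off the coordinate axes, in each temperature regime
separately, and for all complex $\lambda$. For $M=N$ it reduces to the relation
of Mangazeev and Guttmann. On the symmetric lattice it can be written with
temperature derivatives only. The axes are covered by a third order relation
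which closes along a row.

We also classify the second order relations of Toda type between an
off-diagonal site and its eight neighbours. Up to a relation containing no
temperature derivative, ours is the only one, and on the axes there is none.
All proofs start directly from the form factor series.
\end{abstract}

\section{Introduction}

The pair correlations of the 2D Ising model in zero field have been studied
since the work of Kaufman and Onsager \cite{KO}. They can be written as
determinants whose size grows with the distance between the spins \cite{MPW},
or as infinite form factor series \cite{WMTB}. Weighting the $n$-particle term
of the series by $\lambda^n$ gives the $\lambda$-extended correlations
\cite{MTW}.

These functions obey nonlinear equations of two kinds. The quadratic difference
equations of McCoy, Wu and Perk \cite{MW,Perk} connect neighbouring sites at
fixed couplings, and underlie the series calculations of Orrick, Nickel,
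Guttmann and Perk \cite{ONGP}. Equations containing temperature derivatives are
best understood on the diagonal, where Jimbo and Miwa \cite{JM} found the
Painlev\'e VI equation. Here we study equations which combine temperature
derivatives with lattice shifts at an arbitrary site.

We consider the ferromagnetic model with energy
\begin{equation}
E=-\sum_{i,j}\bigl(J_1\sigma_{i,j}\sigma_{i+1,j}+J_2\sigma_{i,j}\sigma_{i,j+1}\bigr),
\qquad K_i=J_i/k_BT>0,
\end{equation}
and describe it by the modulus $0<k<1$ and the anisotropy $\nu>0$,
\begin{equation}
k=(\sinh 2K_1\sinh 2K_2)^{\pm1}\quad (T\gtrless T_c),\qquad
\nu=\frac{\sinh 2K_1}{\sinh 2K_2},\qquad t=k^2 .
\end{equation}
Let $C^\pm(M,N)$ be the $\lambda$-extension of
$\av{\sigma_{0,0}\sigma_{M,N}}$ for $T\gtrless T_c$, defined in
\eqref{series} below, and put
\begin{equation}
R^\pm_{c,d}=\frac{C^\pm(M+c,N+d)\,C^\pm(M-c,N-d)}{C^\pm(M,N)^2}.
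\end{equation}
We often omit the superscript in formulae which involve one regime only and
hold in both. All identities containing logarithms or ratios are understood to
hold for every $\lambda\in\mathbb C$ after the denominators are cleared.

In 2010 Mangazeev and Guttmann \cite{MG} found that on the diagonal $M=N$
\begin{equation}\label{MG}
(1-t)^2\frac{d}{dt}\,t\,\frac{d}{dt}\log C(N,N)+N^2=\Bigl(N^2-\frac14\Bigr)R_{1,1}.
\end{equation}
They used B\"acklund transformations of Painlev\'e VI, together with the
identification of the form factor series with a Painlev\'e VI solution observed
in \cite{Holon} (see also \cite{WF}). Relation \eqref{MG} was later applied by
McCoy \cite{McCoy} to the connection problem at $T_c$, and was studied further
by Boukraa and Maillard \cite{BM}.

The authors of \cite{MG} asked for an analogue of \eqref{MG} off the diagonal,
and in particular for the row correlations. Several special cases have been
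treated by isomonodromic methods. Witte related the next-to-diagonal
correlations to Painlev\'e VI \cite{W07}, and obtained a system of nonlinear
recurrences for the row correlations from a Garnier system \cite{W15}.
Boukraa, Maillard and McCoy \cite{BMM} found Painlev\'e VI equations for
$C(M,N)$ on the unphysical line $\nu=-k$ from series expansions. We do not know
of a Toda-type relation at a general site in the literature.

To state one, we introduce variables $0<\xi,\eta<1$ by
\begin{equation}\label{xieta}
k=\xi\eta,\qquad \nu=\frac{\xi^{-1}-\xi}{\eta^{-1}-\eta},
\qquad\text{so that}\quad \xi^2=\frac{k(1+k\nu)}{k+\nu}.
\end{equation}
For $T>T_c$ they are $\xi=\cosh2K_1\tanh2K_2$ and $\eta=\cosh2K_2\tanh2K_1$,
and for $T<T_c$ they are the reciprocals of these expressions. Let
$Q(m)=m^2(m^2-1)$. The central result of this paper is that
\emph{for all $M,N\ge1$, all $k$, $\nu$ and $\lambda$, and in both regimes,}
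\begin{equation}\label{main}
\frac{(1-k^2)^2}{k}\,\frac{\partial^2\log C(M,N)}{\partial\xi\,\partial\eta}
+2(M^2+N^2)=\frac{Q(M+N)\,R_{1,1}-Q(M-N)\,R_{1,-1}}{4MN}.
\end{equation}
The diagonal correlations depend on $k$ alone, so \eqref{MG} is the case $M=N$
of \eqref{main}. Our proof does not use Painlev\'e VI theory.

A simpler companion relation governs the dependence on the anisotropy. Put
\begin{equation}\label{notation}
D_k=k\frac{\partial}{\partial k},\quad D_\nu=\nu\frac{\partial}{\partial\nu},\quad
\kappa=k^{-1}+k,\quad \mu=k^{-1}-k,\quad \rho=\kappa+\nu+\nu^{-1}.
\end{equation}
Then for $M\ge1$ and $N\ge0$
\begin{equation}\label{aniso}
\bigl[4\rho D_\nu^2+2(\nu-\nu^{-1})D_\nu\bigr]\log C(M,N)
=(M^2-N^2)\bigl[\nu(R_{1,0}-1)-\nu^{-1}(R_{0,1}-1)\bigr].
\end{equation}
On the symmetric lattice $\nu=1$, which is the setting of \cite{MG}, the two
relations combine into an equation in $t$ alone. For all $M,N\ge1$ it reads
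\begin{multline}\label{sym}
(1-t)^2\frac{d}{dt}\,t\,\frac{d}{dt}\log C(M,N)+\frac{M^2+N^2}{2}\\
=\frac{Q(M+N)\,R_{1,1}-Q(M-N)\,R_{1,-1}}{16MN}
+\frac{(1+k)^2}{16k}(M^2-N^2)(R_{1,0}-R_{0,1}).
\end{multline}

We shall show that \eqref{main} and \eqref{aniso} exhaust the relations of this
form. Consider the following ten functions of $\lambda$, where $L=\log C(M,N)$:
\begin{equation}\label{ten}
1,\quad D_kL,\quad D_\nu L,\quad D_k^2L,\quad D_kD_\nu L,\quad D_\nu^2L,\quad
R_{1,0},\quad R_{0,1},\quad R_{1,1},\quad R_{1,-1}.
\end{equation}
For $N=0$ the last two coincide and are counted once.
\emph{Fix $M>N\ge0$, $\nu>0$ and the regime. For all $k$ outside a discrete
subset of $(0,1)$, every linear relation between the functions \eqref{ten} with
coefficients independent of $\lambda$ is a combination of \eqref{main} and
\eqref{aniso} if $N\ge1$, and is a multiple of \eqref{aniso} if $N=0$.}

Thus the restriction $N\ge1$ in \eqref{main} and \eqref{sym} cannot be removed,
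and the row correlations have no literal analogue of \eqref{MG}. They satisfy
instead a three-term relation of third order, equation \eqref{row3} below.

Section 2 recalls the form factor series and their elliptic form. In section 3
we derive identities for a more general class of series, and in section 4 we
specialize them to prove \eqref{main}. Section 5 contains the proofs of
\eqref{aniso}, \eqref{sym} and the relation along a row. The uniqueness
statement is proved in section 6, with the help of an expansion given in the
Appendix. Section 7 lists some remaining questions.

\section{Form factor expansions and their elliptic form}

For real $\omega$ let $x=x(\omega)$ be the root in $(0,1)$ of
\begin{equation}\label{disp}
\frac\nu2\,(x+x^{-1})+\cos\omega=\sqrt{(1+k\nu)(1+\nu/k)} .
\end{equation}
With $x_i=x(\omega_i)$ and $z_i=e^{\ii\omega_i}$, the form factors for $M\ge0$
and $N\in\mathbb Z$ are $\hat C^{(0)}=1$ and
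\begin{equation}\label{ff}
\hat C^{(n)}(M,N)=\frac{\nu^{-n^2/2}}{n!}\int_{[-\pi,\pi]^n}
\prod_{i=1}^n\frac{d\omega_i}{2\pi}\,\frac{2x_i^{M+1}z_i^N}{1-x_i^2}
\prod_{i<j}\frac{x_ix_j\,|z_i-z_j|^2}{(1-x_ix_j)^2}.
\end{equation}
They are even in $N$. The $\lambda$-extended correlations are
\begin{equation}\label{series}
\begin{aligned}
C^+&=k^{-1/2}(1-k^2)^{1/4}\,\tau^+,&\qquad
\tau^+(M,N)&=\sum_{n\ \rm odd}\lambda^n\hat C^{(n)}(M,N),\\
C^-&=(1-k^2)^{1/4}\,\tau^-,&
\tau^-(M,N)&=\sum_{n\ \rm even}\lambda^n\hat C^{(n)}(M,N).
\end{aligned}
\end{equation}
At $\lambda=1$ these are the Ising correlations \cite{WMTB,PT,Yamada,ONGP}, and
at $\nu=1$ they are the functions considered in \cite{MG}. When both regimes
occur in one formula, they are taken at the same $k$, $\nu$ and $\lambda$.

Let $\theta_j(v)$ be the theta functions \cite{WW} whose nome $q$ corresponds to
the modulus $k$. We set
\begin{equation}
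S=\frac{\theta_1}{\theta_4},\qquad f=\frac{S'}{S},\qquad
\zeta=\frac{\theta_1'}{\theta_1}+\frac{\theta_4'}{\theta_4},\qquad
g=S'(0)=\sqrt k\,\theta_3(0)^2,\qquad h=\frac{\ii}{2}\log\frac1q ,
\end{equation}
so that $S(v)=\sqrt k\,\mathrm{sn}(\theta_3(0)^2v)$. The functions $f$ and
$\zeta$ are odd and $\pi$-periodic. Their only singularities are simple poles
on the lattice $\Lambda=\pi\mathbb Z+h\mathbb Z$, and both equal $1/v+O(v)$
near $v=0$. We have $f(\pi/2)=0$ and
\begin{gather}
S(v+\pi)=-S(v),\quad S(v+h)=\frac1{S(v)},\quad f(v+h)=-f(v),\quad
\zeta(v+h)=\zeta(v)-2\ii,\label{per}\\
f^2=g^2(S^2+S^{-2}-\kappa),\qquad f'=g^2(S^2-S^{-2}).\label{fsq}
\end{gather}
Let $\delta=-4q\,\partial/\partial q$, taken at fixed $v$. Then
\begin{equation}\label{heat}
\delta\log S=f'+f\zeta,\qquad \delta\log g=\zeta'+f^2,\qquad
\delta\log k=-2g^2\mu .
\end{equation}
The first formula follows from the heat equation $\delta\theta_j=\theta_j''$.
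For the second, $\zeta'+f^2$ is $\Lambda$-periodic without poles, and its value
at $v=0$ is $\theta_1'''(0)/\theta_1'(0)-\theta_4''(0)/\theta_4(0)$. The third
is the classical formula $q\,dk/dq=\frac12k(1-k^2)\theta_3(0)^4$.

We now make Yamada's substitution, in the form given in eqs.\ (3.3), (3.12) and
(3.20) of \cite{ONGP}. Let $a$ be the point of the segment between $0$ and $h$
at which $S(a)^2=-\nu$, and put $a_2=-a_1=-a/2$. The interval $0\le v<\pi$
covers the circle of $\omega$ once, and up to the sign of $\omega$
\begin{equation}\label{subst}
\begin{gathered}
x=S(v-a_1)S(v-a_2),\qquad z=\frac{S(v-a_1)}{S(v-a_2)},\\
\frac{2x}{1-x^2}\,\frac{|d\omega|}{2\pi}=\nu^{1/2}\,\frac{g\,dv}{\pi},\qquad
\frac{x_ix_j|z_i-z_j|^2}{(1-x_ix_j)^2}=\nu\,S(v_i-v_j)^2 .
\end{gathered}
\end{equation}

This leads to the following definition. For a continuous $\pi$-periodic weight
$w$ and a symmetric function $O$ of the variables $v_i$, put
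\begin{equation}\label{aver}
\av{O}^\pm=\sum_n\frac{\lambda^n}{n!}\int_{[0,\pi]^n}O\,\Omega_n\,dv_1\cdots dv_n,
\qquad
\Omega_n=\Bigl(\frac g\pi\Bigr)^n\prod_{i}w(v_i)\prod_{i<j}S(v_i-v_j)^2,
\end{equation}
where $n$ is odd for the upper sign and even for the lower one. We call
$\tau^\pm[w]=\av1^\pm$ the tau-functions of $w$. Since $|S|\le\sqrt k$ on the
real axis, all the series below converge for every $\lambda$ and can be
differentiated term by term. By \eqref{subst},
\begin{equation}\label{isingw}
\tau^\pm(M,N)=\tau^\pm[w],\qquad w(v)=S(v-a_1)^{m_1}S(v-a_2)^{m_2},\qquad
m_1=M+N,\quad m_2=M-N .
\end{equation}

For $M\ge N\ge0$ this weight is holomorphic in the strip
$|\mathrm{Im}\,v|\le|h|/2$. Moving all contours by $h/2$ and using \eqref{per}
shows that $C(M,N)$ is invariant under $M\leftrightarrow N$, $\nu\to1/\nu$.
Our statements for $M>N$ therefore have counterparts for $M<N$.

\section{Some identities for tau-functions}

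We need two ingredients: bilinear identities at fixed modulus, and a linear
formula for the derivative with respect to the modulus.

A point $b\in\mathbb C$ will be called admissible if
$b\notin\mathbb R+h\mathbb Z$. We write
\begin{equation}
S_b(v)=S(v-b),\qquad J_b=\sum_i f(v_i-b),\qquad
B^\pm(\phi)=\tau^\pm[w\phi]\,\tau^\pm[w/\phi].
\end{equation}
For any weight $w$ and any admissible $b,b'$ we claim that
\begin{align}
S(b-b')^2\bigl(B^\pm(S_bS_{b'})-B^\pm(1)\bigr)&=B^\mp(S_b/S_{b'})-B^\mp(1),\label{bil1}\\
\av1^\pm\av{J_bJ_{b'}}^\pm-\av{J_b}^\pm\av{J_{b'}}^\pm
&=g^2\bigl(B^\mp(S_bS_{b'})-B^\mp(S_b/S_{b'})\bigr),\label{bil2}
\end{align}
where in \eqref{bil1} $b-b'$ is not a pole of $S$. For the weight
\eqref{isingw}, identity \eqref{bil1} contains the $\lambda$-extended
McCoy--Wu--Perk equations \cite{MW,Perk,ONGP}. Identity \eqref{bil2} is an
analogue of Perk's equation of motion for the correlations of quantum spin
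chains \cite{PerkXY}. We prove both by a residue argument of the kind used by
Date, Jimbo, Kashiwara and Miwa \cite{DJKM}.

The coefficient of each power of $\lambda$ is a limit of Riemann sums. Hence we
may replace the measure $g\,w(v)\,dv/\pi$ by finitely many masses $c_y$ placed
at points $y\in[0,\pi)$. As $S(0)=0$, the tau-functions are then finite sums
over subsets of these points. Collecting the subsets which contain $y$, we get
for any function $\psi$
\begin{equation}\label{res}
\mathop{\rm Res}_{z=y}\tau^\pm[w\psi/S_z]
=-\frac{\lambda c_y}{g}\,\psi(y)\,\tau^\mp[w\psi S_y].
\end{equation}
By continuity we may assume $b-b'\notin\Lambda$. Put
$\phi(v)=S_b(v)\bigl(1+uf(v-b')\bigr)$, work modulo $u^2$, and consider
\begin{equation}
\Phi^\pm(z)=\phi(z)^2B^\pm(\phi S_z)-B^\mp(\phi/S_z).
\end{equation}
These are elliptic functions of $z$ with periods $\pi$ and $2h$. By \eqref{res}
the two terms have the same residue at $z=y$, namely
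$-\lambda c_y\,g^{-1}\phi(y)\,\tau^\pm[w\phi S_y]\,\tau^\mp[wS_y/\phi]$.
So $\Phi^\pm$ is regular at $y$. It is also regular at $y+h$, because
$\Phi^\pm(z+h)=-\phi(z)^{-2}\Phi^\mp(z)$.

At $u=0$ the function $\Phi^\pm(z)-B^\pm(1)S(z-b)^2$ has at most one simple
pole, at $z=b+h$. It is therefore constant, and its value at $z=b$ is
$-B^\mp(1)$. Taking $z=b'$ gives \eqref{bil1}.

Next take the coefficient of $u$ in $\Phi^\mp(z)/S(z-b)^2$. Its poles are at
$b'$, $b'+h$ and $b$. The first two residues are $2B^\mp(S_bS_{b'})$ and
$-2B^\mp(S_b/S_{b'})$. Near $z=b$ we have
\[
\phi(v)/S_z(v)=\exp\bigl(uf(v-b')+(z-b)f(v-b)+O((z-b)^2)\bigr),
\]
so the third residue is $-2g^{-2}$ times the left side of \eqref{bil2}. The
residues add up to zero, which proves \eqref{bil2}.

We turn to the dependence on the modulus. For the rest of this section let
\begin{equation}\label{genw}
w(v)=\prod_{j=1}^rS(v-a_j)^{m_j},\qquad W(b)=\sum_{j=1}^r m_jf(b-a_j),\qquad
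O_b=J_b^2-W(b)J_b ,
\end{equation}
where the $a_j$ are admissible and distinct modulo $\Lambda$, and the $m_j$ are
integers with even sum. For a generic point $b$ define the derivation
\begin{equation}
\cD_b=\delta+\sum_y\zeta(b-y)\frac{\partial}{\partial y}.
\end{equation}
The sum is over all the points on which the operand depends. These are the
$a_j$ and, when present, the $v_i$ and a further point $b'$. The basic property
of $\cD_b$ is
\begin{equation}\label{DS}
\cD_b\log S(y-y')=f(y-b)\,f(y'-b).
\end{equation}
To prove it we may set $b=0$. By \eqref{heat} we must show that
\[
\bigl(\zeta(y)-\zeta(y')-\zeta(y-y')\bigr)f(y-y')-f'(y-y')+f(y)f(y')=0 .
\]
As a function of $y$ the left side is $\pi$-periodic and changes sign under
$y\to y+h$. Its poles at $y=y'$ and $y=0$ cancel, so it vanishes.

Applying \eqref{DS} to each factor of $\Omega_n$, and then using \eqref{heat},
we find
\[
\cD_b\log\Omega_n=n\,\delta\log g+J_b^2-\sum_if(v_i-b)^2-W(b)J_b
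=O_b+\sum_i\zeta'(b-v_i).
\]
Now integrate $\cD_b(O\,\Omega_n)$, where $O$ is smooth and $\pi$-periodic in
each $v_i$. Integration by parts turns $\zeta(b-v_i)\,\partial/\partial v_i$
into multiplication by $\zeta'(b-v_i)$, and this cancels the last sum. Hence
\begin{equation}\label{ward}
\cD_b\av O^\pm=\av{O_bO}^\pm+\av{\cD_bO}^\pm,\qquad\text{and in particular}\qquad
\cD_b\,\tau^\pm=\av{O_b}^\pm .
\end{equation}
This is a Virasoro constraint, of the same form as the conformal Ward identity
on a torus \cite{EO}.

We shall combine \eqref{ward} with \eqref{bil1} and \eqref{bil2} in two ways.
If $A$ is a differential operator of order at most two with no term of order
zero, we write
\begin{equation}
\{A\}^\pm=(\tau^\pm)^2\,A\log\tau^\pm,\qquad
\{A\}_\epsilon=\{A\}^-+\epsilon\,\{A\}^+\quad(\epsilon=\pm1).
\end{equation}
These are quadratic forms in the tau-functions and their derivatives.

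First let $b$ approach one of the points $a_j$. Put
$\partial_j=\partial/\partial a_j$, $J=J_{a_j}$ and $J'=\sum_if'(v_i-a_j)$.
For $b=a_j+z$ we have $J_b=J-zJ'+O(z^2)$, and we define $\cL_j$ and $W_j$ by
\begin{equation}
\cD_b=z^{-1}\partial_j+\cL_j+O(z),\qquad W(b)=z^{-1}m_j+W_j+O(z).
\end{equation}
The term of order $z^0$ in \eqref{ward}, and direct differentiation of
\eqref{aver}, give in either regime
\[
\cL_j\tau=\av{J^2}+m_j\av{J'}-W_j\av J,\qquad
\partial_j\tau=-m_j\av J,\qquad
\partial_j^2\tau=m_j^2\av{J^2}+m_j\av{J'}.
\]
Thus $(m_j^2-1)\av{J^2}=(\partial_j^2-\cL_j)\tau-W_j\av J$. We substitute this
into \eqref{bil2} with $b=b'=a_j$, multiplied by $Q(m_j)$, and obtain
\begin{equation}\label{shift}
g^2Q(m_j)\bigl(B^\pm(S_{a_j}^2)-B^\pm(1)\bigr)
=m_j^2\{\partial_j^2-\cL_j\}^\mp+(\partial_j\tau^\mp)^2
+m_jW_j\,\tau^\mp\partial_j\tau^\mp .
\end{equation}
The left side contains the shifts $m_j\to m_j\pm2$ that we want, but the right
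side refers to the opposite regime.

The second combination will allow us to pass from one regime to the other. It
was suggested by the way Bershtein and Shchechkin \cite{BS} obtain bilinear
equations from two copies of the Virasoro algebra. Suppose that
\begin{equation}\label{special}
S(b-b')^2=\epsilon=\pm1 ,
\end{equation}
and denote the left side of \eqref{bil2} by $G^\pm$. Then \eqref{bil1} and
\eqref{bil2} show that $G^-+\epsilon G^+=0$ \emph{for every weight}.

A product of two averages \eqref{aver} is an average over two independent sets
of variables, the second of which we mark by a tilde. In this sense $2G^\pm$ is
the average of $(J_b-\tilde J_b)(J_{b'}-\tilde J_{b'})$. Replace $w$ by
$w(v)\exp\bigl(uf(v-b)+u'f(v-b')\bigr)$ and apply
$(\partial_u-W(b))(\partial_{u'}-W(b'))$ at $u=u'=0$. This inserts the factor
$(J_b+\tilde J_b-W(b))(J_{b'}+\tilde J_{b'}-W(b'))$, and the result is the
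average of $(O_b-\tilde O_b)(O_{b'}-\tilde O_{b'})$. Therefore
\begin{equation}\label{HH}
H^-+\epsilon H^+=0,\qquad
H^\pm=\av1^\pm\av{O_bO_{b'}}^\pm-\av{O_b}^\pm\av{O_{b'}}^\pm .
\end{equation}

It remains to express $H^\pm$ by derivatives. Differentiating \eqref{DS} gives
\[
\cD_bf(b'-y)=\zeta'(b-b')f(b'-y)+f'(b'-b)f(y-b).
\]
Here $b'$ is treated as an independent variable, and \eqref{special} is imposed
afterwards. By \eqref{fsq} it makes $f'(b'-b)$ vanish, so that
\begin{equation}\label{eigen}
\cD_bf(b'-y)=\zeta'(b-b')\,f(b'-y).
\end{equation}
Now $O_{b'}$ is a quadratic form in the quantities $f(b'-y)$ with constant
coefficients. Hence $\cD_bO_{b'}=2\zeta'(b-b')O_{b'}$, and \eqref{ward} gives
$\av{O_bO_{b'}}=(\cD_b-2\zeta'(b-b'))\cD_{b'}\tau$. Relation \eqref{HH} becomes
\begin{equation}\label{master}
\bigl\{(\cD_b-2\zeta'(b-b'))\,\cD_{b'}\bigr\}_\epsilon=0
\qquad\text{whenever}\quad S(b-b')^2=\epsilon .
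\end{equation}
For fixed $b-b'$ the left side is meromorphic in $b$, so \eqref{master} is an
identity between meromorphic functions of $b$.

\section{Recurrence relations for $C^\pm(M,N)$}

We return to the weight \eqref{isingw}. A common translation of $a_1$ and $a_2$
does not change \eqref{aver}. The tau-functions therefore depend only on $q$
and $a=a_1-a_2$, that is, on $k$ and $\nu=-S(a)^2$. By \eqref{fsq},
\begin{equation}\label{fa}
\partial_1=-\partial_2=2f(a)D_\nu,\qquad f(a)^2=-g^2\rho,\qquad
f'(a)=g^2(\nu^{-1}-\nu).
\end{equation}
By \eqref{heat} and \eqref{DS}, the action of $\cD_b$ on functions of $k$ and
$\nu$ is
\begin{equation}\label{Dknu}
\cD_b=-2g^2\bigl(\mu D_k-p(b)D_\nu\bigr),\qquad g^2p(b)=f(b-a_1)f(b-a_2).
\end{equation}

Let us make \eqref{master} explicit. By \eqref{eigen} the operator
$\cD_b-2\zeta'(b-b')$ annihilates the coefficient $g^2p(b')$ of $\cD_{b'}$.
For the other coefficient we use \eqref{heat}, $D_k\mu=-\kappa$ and
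$f(b-b')^2=g^2(2\epsilon-\kappa)$:
\[
\bigl(\cD_b-2\zeta'(b-b')\bigr)(g^2\mu)
=2f(b-b')^2g^2\mu+2\kappa g^4\mu=4\epsilon g^4\mu .
\]
After division by $4g^4$, identity \eqref{master} reads
\begin{equation}\label{family}
\bigl\{\mu^2D_k^2-\mu\bigl(p(b)+p(b')\bigr)D_kD_\nu+p(b)p(b')D_\nu^2
-2\epsilon\mu D_k\bigr\}_\epsilon=0 .
\end{equation}

We take $b'=b+h_\epsilon$, where $h_-=h/2$ and $h_+=(h+\pi)/2$. Then
$S(h_\epsilon)^2=\epsilon$ by \eqref{per}. Moreover
\[
f(h_\epsilon+v)=f(h_\epsilon)\,\frac{1+\epsilon S(v)^2}{1-\epsilon S(v)^2},
\]
since both sides have periods $\pi$ and $2h$, simple poles at $\pm h_\epsilon$,
zeros at $\pm h_{-\epsilon}$, and the same value at $v=0$. It follows that
\begin{equation}
p(a_1+h_\epsilon)=-\beta_\epsilon,\qquad
\beta_\epsilon=(\kappa-2\epsilon)\,\frac{1-\epsilon\nu}{1+\epsilon\nu},\qquad
\beta_+\beta_-=\mu^2 .
\end{equation}
Assume for the moment that $\nu\ne1$. The function $p(b)$ has a simple pole at
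$b=a_1$, and the residue of \eqref{family} there gives
\begin{equation}\label{Beps}
\{\mu D_kD_\nu+\beta_\epsilon D_\nu^2\}_\epsilon=0 .
\end{equation}
At $b=a_1+\pi/2$ we have $p(b)=0$ and $p(b')=-\beta_{-\epsilon}$. Removing the
mixed derivative by \eqref{Beps}, we get
\begin{equation}\label{Aeps}
\{\mu(D_k^2-D_\nu^2)-2\epsilon D_k\}_\epsilon=0 .
\end{equation}
We now add and subtract the cases $\epsilon=\pm1$ of \eqref{Aeps} and of
\eqref{Beps}. Since
\[
(\nu^{-1}-\nu)(\beta_-+\beta_+)=2\kappa(\nu+\nu^{-1})+8,\qquad
(\nu^{-1}-\nu)(\beta_--\beta_+)=4\rho,
\]
the results are
\begin{align}
2\{D_k\}^\mp&=\mu\{D_k^2-D_\nu^2\}^\pm,\label{dual1}\\
4\rho\{D_\nu^2\}^\mp&=\bigl\{2\mu(\nu^{-1}-\nu)D_kD_\nu
+\bigl(2\kappa(\nu+\nu^{-1})+8\bigr)D_\nu^2\bigr\}^\pm.\label{dual2}
\end{align}
By continuity they hold at $\nu=1$ as well.

The variables $\xi$ and $\eta$ enter at this point. From \eqref{xieta},
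\[
\xi\partial_\xi=D_k-\frac{1+\xi^2}{1-\xi^2}\,D_\nu=D_k-\frac{\kappa+2\nu^{-1}}{\mu}D_\nu,
\qquad
\eta\partial_\eta=D_k+\frac{1+\eta^2}{1-\eta^2}\,D_\nu=D_k+\frac{\kappa+2\nu}{\mu}D_\nu .
\]
The coefficient in the first operator does not depend on $\eta$, so the product
has no first order terms:
\begin{equation}\label{wave}
\mu^2k\,\partial_\xi\partial_\eta
=\mu^2D_k^2+2\mu(\nu-\nu^{-1})D_kD_\nu-(\kappa+2\nu)(\kappa+2\nu^{-1})D_\nu^2 .
\end{equation}
As $(\kappa+2\nu)(\kappa+2\nu^{-1})=\mu^2+2\kappa(\nu+\nu^{-1})+8$, equations
\eqref{dual1} and \eqref{dual2} imply
\begin{equation}\label{dual3}
\{2\mu D_k-4\rho D_\nu^2\}^\mp=\mu^2k\,\{\partial_\xi\partial_\eta\}^\pm .
\end{equation}

The left side of \eqref{dual3} is the combination which occurs in
\eqref{shift}. Indeed, \eqref{fa} and \eqref{Dknu} give, for both $j=1$ and
$j=2$,
\[
\partial_j^2=-4g^2\rho D_\nu^2+2f'(a)D_\nu,\qquad
\cL_j=-2g^2\mu D_k+2f'(a)D_\nu .
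\]
Also $W_1=m_2f(a)$ and $W_2=-m_1f(a)$. The shifts of $m_1$ and $m_2$ by $2$
move $(M,N)$ by $(1,1)$ and $(1,-1)$ respectively. So the two cases of
\eqref{shift} are
\begin{equation}\label{two}
\begin{aligned}
Q(m_1)\,(R^\pm_{1,1}-1)&=m_1^2\,\mu^2k\,\partial_\xi\partial_\eta\log\tau^\pm-Z^\pm,\\
Q(m_2)\,(R^\pm_{1,-1}-1)&=m_2^2\,\mu^2k\,\partial_\xi\partial_\eta\log\tau^\pm-Z^\pm,
\end{aligned}
\end{equation}
where
\[
Z^\pm=\frac{2\rho\,(D_\nu\tau^\mp)\,(2D_\nu\tau^\mp+m_1m_2\tau^\mp)}{(\tau^\pm)^2}.
\]
The opposite regime now appears only in $Z^\pm$, which is common to both
equations. Subtracting them and using $m_1^2-m_2^2=4MN$, we find for $M,N\ge1$
\begin{equation}
\mu^2k\,\partial_\xi\partial_\eta\log\tau
=\frac{Q(m_1)R_{1,1}-Q(m_2)R_{1,-1}}{4MN}-(m_1^2+m_2^2-1).
\end{equation}
Finally $\mu^2k=(1-k^2)^2/k$, and the prefactors in \eqref{series} satisfy
$\mu^2D_k^2\log(C/\tau)=-1$. This proves \eqref{main}.

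For $M=N$ the weight does not contain $a_2$, so $C$ is independent of $\nu$ and
we recover \eqref{MG}. Since $Q(1)=0$, the relation also closes on the line
next to the diagonal. For $N\ge1$ it gives the three-term recurrence
\begin{equation}\label{next}
\frac{(1-k^2)^2}{k}\,\frac{\partial^2\log C(N+1,N)}{\partial\xi\,\partial\eta}+1
=(2N+1)^2\left[\frac{C(N+2,N+1)\,C(N,N-1)}{C(N+1,N)^2}-1\right].
\end{equation}

\section{The symmetric lattice and the row correlations}

In this section $M\ge1$ and $N\ge0$. Let
$\cA=4\rho D_\nu^2+2(\nu-\nu^{-1})D_\nu$, so that $\partial_1\partial_2=g^2\cA$
by \eqref{fa}. We put $b=a_1$ and $b'=a_2$ in \eqref{bil1} and \eqref{bil2}.
Multiplication of the weight by $S_{a_1}S_{a_2}$ raises $M$ by one, and
multiplication by $S_{a_1}/S_{a_2}$ raises $N$ by one. The left side of
\eqref{bil2}, multiplied by $m_1m_2$, is $\{\partial_1\partial_2\}^\pm$. Hence
\begin{align}
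(\tau^\mp)^2(R^\mp_{0,1}-1)&=-\nu\,(\tau^\pm)^2(R^\pm_{1,0}-1),\label{perk}\\
\{\cA\}^\mp&=m_1m_2\,(\tau^\pm)^2(R^\pm_{1,0}-R^\pm_{0,1}).\label{A1}
\end{align}
Interchanging the regimes in \eqref{A1} and applying \eqref{perk} to both terms
gives
\begin{equation}\label{A2}
\{\cA\}^\pm=m_1m_2\,(\tau^\pm)^2\bigl[\nu(R^\pm_{1,0}-1)-\nu^{-1}(R^\pm_{0,1}-1)\bigr],
\end{equation}
which is \eqref{aniso}.

At $\nu=1$ formulae \eqref{wave} and \eqref{aniso} become
\[
\mu^2k\,\partial_\xi\partial_\eta=4(1-t)^2\frac{d}{dt}\,t\,\frac{d}{dt}-(\kappa+2)^2D_\nu^2,
\qquad
4(\kappa+2)D_\nu^2\log C=(M^2-N^2)(R_{1,0}-R_{0,1}).
\]
Substitution into \eqref{main} proves \eqref{sym}.

As a check, take $(M,N)=(2,1)$ and $\lambda=1$ in \eqref{sym} and let $t\to1$.
The derivative term vanishes in this limit, and the left side tends to $5/2$.
The known critical values
\begin{gather*}
C(1,0)=\frac1{\sqrt2},\quad C(1,1)=\frac2\pi,\quad C(2,0)=1-\frac4{\pi^2},\quad
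C(2,1)=\frac{4\sqrt2}{\pi^2},\\
C(2,2)=\frac{16}{3\pi^2},\quad C(3,1)=\frac{8(16-\pi^2)}{3\pi^3},\quad
C(3,2)=\frac{32\sqrt2}{9\pi^2}
\end{gather*}
give $R_{1,1}=\pi^2/9$ and $R_{1,0}-R_{0,1}=(10-\pi^2)/3$. The right side is
$\pi^2/4+(10-\pi^2)/4$, as required.

Next we look for a relation which involves a single row. We eliminate $R_{0,1}$
between \eqref{A1} and \eqref{A2}:
\[
\nu\{\cA\}^\pm-\{\cA\}^\mp=m_1m_2(\nu^2-1)(\tau^\pm)^2(R^\pm_{1,0}-1).
\]
On the left we replace $4\rho\{D_\nu^2\}^\mp$ by means of \eqref{dual2}. Every
term is then divisible by $\nu-\nu^{-1}$, because
$4\nu\rho-2\kappa(\nu+\nu^{-1})-8=2(\nu-\nu^{-1})(\kappa+2\nu)$. With
\begin{equation}
\Delta^\pm=\tau^\pm(M+1,N)\,\tau^\pm(M-1,N)-\tau^\pm(M,N)^2
\end{equation}
we obtain, for $\nu\neq1$ and hence for all $\nu$,
\begin{equation}\label{row2}
\nu(M^2-N^2)\,\Delta^\pm
=2\bigl\{\mu D_kD_\nu+(\kappa+2\nu)D_\nu^2+\nu D_\nu\bigr\}^\pm
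-D_\nu\bigl[(\tau^\mp)^2\bigr].
\end{equation}
For $M\ne N$ this is a recurrence along the row for the pair $(\tau^+,\tau^-)$.
The left side of \eqref{dual1} equals $D_k[(\tau^\mp)^2]$, so one more
differentiation removes the opposite regime:
\begin{equation}\label{row3}
\nu(M^2-N^2)\,D_k\Delta^\pm
=2D_k\bigl\{\mu D_kD_\nu+(\kappa+2\nu)D_\nu^2+\nu D_\nu\bigr\}^\pm
-\mu D_\nu\bigl\{D_k^2-D_\nu^2\bigr\}^\pm .
\end{equation}
This bilinear relation connects three consecutive sites of one row in one
regime. It holds in particular for the row correlations $N=0$.

We remark that in each regime the four functions $C(0,0)$, $C(1,1)$, $C(1,0)$
and $C(2,1)$ of $k$ and $\nu$ determine all the others recursively. Relations
\eqref{MG} and \eqref{next} give the lines $M-N=0$ and $M-N=1$. Once the lines
$0\le M-N\le d$ are known, with $d\ge1$, relation \eqref{aniso} at the sites
$(d,0),(d+1,1),\ldots$ gives in turn $C(d+1,0),C(d+2,1),\ldots\,$.

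\section{Uniqueness of the recurrence relations}

We now prove the statement made after \eqref{ten}. Fix $M>N\ge0$, $\nu$ and the
regime. We may replace $C$ by $\tau$, since this changes the functions
\eqref{ten} by terms independent of $\lambda$.

Relation \eqref{aniso} eliminates $R_{1,0}$. For $N\ge1$ relation \eqref{main}
eliminates $R_{1,1}$, while for $N=0$ we have $R_{1,1}=R_{1,-1}$. In both cases
we must show that the eight functions
\begin{equation}\label{eight}
\tau^2,\quad\{D_k\},\quad\{D_\nu\},\quad\{D_k^2\},\quad\{D_kD_\nu\},\quad
\{D_\nu^2\},\quad\tau^2R_{1,-1},\quad k\,\tau^2R_{0,1}
\end{equation}
are linearly independent. Their Taylor coefficients in $\lambda$ form a matrix
with eight rows. Its entries are analytic for $0<k<1$, and are convergent power
series near $k=0$. It is enough to prove independence over the field of Laurent
series in $k$. Some $8\times8$ minor is then a nonzero analytic function, and
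its zeros in $(0,1)$ form a discrete set.

We show in the Appendix that for $M,N\ge0$
\begin{equation}\label{lead}
\hat C^{(n)}(M,N)=2^n\Bigl(\frac k4\Bigr)^{n(n+M+N)/2}\nu^{n(M-N)/2}
\prod_{i=0}^{n-1}\frac{i!\,(M+N+i)!}{(M+i)!\,(N+i)!}\;\bigl(1+O(k)\bigr),
\end{equation}
where the last factor is analytic in $k$ and $\nu$ near $k=0$. The coefficient
of $\lambda^{2n}$ in $\tau^2R_{c,d}$ is the sum over $j$ of the products
\begin{equation}\label{prod}
\hat C^{(n+j)}(M+c,N+d)\;\hat C^{(n-j)}(M-c,N-d).
\end{equation}
Here $j$ runs over even or over odd integers, depending on the parity of $n$.
We take $n\ge2$. If all the coordinates are nonnegative, \eqref{prod} has a
positive leading coefficient and is of order
\begin{equation}\label{order}
k^{\,n(n+m_1)+j^2+j(c+d)} .
\end{equation}
For $c+d=0$ the dominant terms are $j=0$ in the even case and $j=\pm1$ in the
odd case. For $c+d=1$ they are $j=0$ and $j=-1$.

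Let first $N\ge1$. We divide the coefficient of $\lambda^{2n}$ in each function
\eqref{eight} by that in $\tau^2$, and let $k\to0$. Formula \eqref{lead} gives
the following limits, where $*$ denotes a finite value that we do not need.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{|c|c|c|}
\hline
 & j\ \text{even} & j\ \text{odd}\\ \hline
\tau^2 & 1 & 1\\
\{D_k\} & n(n+m_1)/2 & *\\
\{D_\nu\} & n\,m_2/2 & *\\
\{D_k^2\} & 0 & (2n+m_1)^2/2\\
\{D_kD_\nu\} & 0 & (2n+m_1)\,m_2/2\\
\{D_\nu^2\} & 0 & m_2^2/2\\
\tau^2R_{1,-1} & MN/\bigl((n+M)(n+N)\bigr) & *\\
k\,\tau^2R_{0,1} & 0 & 2\nu N(n+N)/\bigl(m_1(n+m_1)\bigr)\\ \hline
\end{array}
\]
Suppose there is a nontrivial relation with Laurent series coefficients. We
normalize it so that the coefficients are regular at $k=0$ and do not all
vanish there. Their values at $k=0$ then annihilate each column of the table
for infinitely many $n$. Since $m_2\ne0$, the four nonzero entries of the first
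column are linearly independent rational functions of $n$. So the corresponding
four values vanish. The remaining four entries of the second column are also
linearly independent, and we have a contradiction.

Now let $N=0$. The first six rows of the table are unchanged. The last two
functions in \eqref{eight} are $\tau(M+1,1)\,\tau(M-1,1)$ and
$k\,\tau(M,1)^2$. By \eqref{order}, applied at the site $(M,1)$, their
coefficients of $\lambda^{2n}$ are $O(k^{n-1})$ relative to that of
$\tau(M,0)^2$. Multiplied by any fixed Laurent series, they still drop out of
the limit when $n$ is large. The preceding argument, with the normalization
applied to the first six coefficients, shows that these six coefficients are
zero.

The only remaining possibility is
$\tau(M+1,1)\,\tau(M-1,1)=F(k)\,\tau(M,1)^2$ for a Laurent series $F$. By
\eqref{order}, $F$ would be of exact order $k^0$ from the even case and of exact
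order $k^{-1}$ from the odd case. This is impossible, and the proof is
complete.

\section{Conclusions and outlook}

The Toda-type relation \eqref{MG} is the restriction to the diagonal of the
two-dimensional relation \eqref{main}, which holds for all ferromagnetic
couplings away from $T_c$ and for all $\lambda$. Together with \eqref{aniso} it
accounts, at generic $k$, for every relation of the same form at an
off-diagonal site. On the axes no such relation contains a temperature
derivative, and \eqref{row2} and \eqref{row3} take its place.

Identities \eqref{shift} and \eqref{master} were proved for any number $r$ of
points $a_j$. Weights of this kind are natural for the $Z$-invariant Ising
model \cite{Baxter,RM}, which includes the triangular and honeycomb lattices.
The elimination of the opposite regime in \eqref{two}, however, used $r=2$. We
do not know whether a second order relation in a single regime exists for
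$r\ge3$.

It would also be interesting to use \eqref{main} to extend the connection
formulae of \cite{McCoy} from the diagonal to all sites.

\appendix
\section{The form factors at small $k$}

Here we prove \eqref{lead}. Put $y=\frac12\sqrt{k/\nu}$ and $x=\nu yX$. With
$z=e^{\ii\omega}$, equation \eqref{disp} takes the form
\[
X^{-1}+\nu^2y^2X=\sqrt{(1+4y^2)(1+4\nu^2y^2)}-yz-y/z .
\]
Since $y^2=(yz)(y/z)$, the function $X$ is a convergent power series in the two
variables $yz$ and $y/z$, analytic in $\nu$. It reduces to $(1-y/z)^{-1}$ when
the first variable is set to zero. Consequently \eqref{ff} can be written as
\[
\hat C^{(n)}(M,N)=\frac{2^n\nu^{-n^2/2}(\nu y)^{n(M+n)}}{n!}
\int_{[-\pi,\pi]^n}\Psi\,\prod_{i<j}|z_i-z_j|^2\prod_{i}z_i^N\frac{d\omega_i}{2\pi}.
\]
Here $\Psi$ is a power series in the variables $yz_i$ and $y/z_i$, which
reduces to $\prod_i(1-y/z_i)^{-M-n}$ when all the $yz_i$ are set to zero.

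Consider a monomial of $\Psi$ of degree $l$ in the $yz_i$ and of degree $l'$ in
the $y/z_i$. A common rotation of all the $z_i$ shows that it contributes only
if $l'=l+nN$. The integral is therefore $y^{nN}$ times a power series in $y^2$,
and its first term comes from $l=0$.

We evaluate this term with the Cauchy identity for Schur functions
\cite[Ch.~I]{Mac},
\[
\prod_{i=1}^n(1-y/z_i)^{-M-n}
=\sum_\alpha y^{|\alpha|}\,s_\alpha(1^{M+n})\,s_\alpha(z_1^{-1},\ldots,z_n^{-1}).
\]
The product $\prod_iz_i^N$ is the Schur function of the rectangular partition
$(N^n)$. By orthogonality of Schur functions, the first term of the integral is
$n!\,y^{nN}s_{(N^n)}(1^{M+n})$. The dimension formula gives
\[
s_{(N^n)}(1^{M+n})=\prod_{i=0}^{n-1}\frac{i!\,(M+N+i)!}{(M+i)!\,(N+i)!},
\]
and \eqref{lead} follows. For $\nu=1$ and $(M,N)=(0,1)$ it agrees with the
leading term inferred from series expansions in section 6 of \cite{MG}.

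\end{document}
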